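\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Two-dimensional dipolar Bose gas near the roton instability:\\ a sharp criterion for the Bogoliubov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how soft the roton of a dilute two-dimensional dipolar Bose gas can become before the Bogoliubov theory fails. The existing criterion, based on the compressibility, is shown to be insufficient. For a small roton energy $\Delta$ the expansion is controlled by three-roton processes, and its parameter is $\lambda=(3\sqrt3/2)(mg/\hbar^2)(2ng/\Delta)^3\coth(\Delta/2T)$, which exceeds the earlier one by a factor of order $ng/\Delta$. The first relative correction to the static density response at the roton momentum equals $\lambda$, and we prove that the $L$-loop correction is at most of order $\lambda^L$. The same parameter fixes the decay rate $\propto e^{-B}$ of the uniform gas. We find $4.80\le\lambda B\le15.31$ at all temperatures, and determine $\lambda B$ to within 9\% at $T=0$ and about 5\% at $T\gg\Delta$.
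\end{abstract}

\maketitle

Quantum gases of magnetic atoms and polar molecules make it possible to study the onset of crystalline order in a weakly interacting superfluid \cite{Lahaye,ChomazRev}. The precursor of this order is the roton minimum in the excitation spectrum, predicted for flattened dipolar condensates in Ref.~\cite{Santos}. Rotons have since been detected in elongated \cite{Chomaz,Petter} and oblate \cite{Schmidt} traps and at the boundary of a uniform gas \cite{Kalia}, and two-dimensional (2D) supersolids have been created \cite{Norcia}. In a plane with perpendicular dipoles, a uniform gas with a low roton is generically only metastable. It can lower its energy by collapsing \cite{Cooper} or, given a stabilizing three-body repulsion, by forming a supersolid \cite{Lu}.

Most of the theory of this regime rests on the Bogoliubov approximation, which cannot hold down to zero roton energy $\Delta$. Fischer found that the condensate depletion diverges at the instability \cite{Fischer}. Boudjem\^aa and Shlyapnikov \cite{BS} calculated the fluctuation corrections to several quantities and found the strongest singularity in the compressibility. They concluded that the approximation is guaranteed to work if
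\begin{equation}\label{old}
\frac{mg}{\pi\hbar^2}\Big(\frac{2ng}{\Delta}\Big)^2\ll1,\qquad
\frac{mg}{\hbar^2}\Big(\frac{2ng}{\Delta}\Big)^2\frac{T}{\Delta}\ll1 .
\end{equation}
Here $m$ is the particle mass, $n$ the density, $g$ the short-range coupling constant, and the second condition refers to $T\gg\Delta$. Later work treated the damping of excitations \cite{Natu} and the equation of state \cite{Jach}. Fedorov {\it et al.} \cite{Fedorov}, studying tilted dipoles, stressed that the loop diagrams must also be small, and left the microscopic analysis of this condition open. Complex Langevin calculations for an elongated trap show deviations from the extended mean-field theory as the roton softens \cite{Heinen}.

There is a close analogy with classical weak crystallization, where the soft modes also fill a ring or a sphere in momentum space \cite{Braz}. A quantum version without a cubic vertex was studied for atoms in multimode cavities \cite{Gopal}. Klein and Leyvraz \cite{KL} showed that near the spinodal of a classical liquid the critical nucleus is a weak and extended crystalline modulation, hexagonal in 2D, and obtained its scaling (see also \cite{Barros}). We use their picture of the nucleus below. In dipolar gases, nucleation has been simulated for the superfluid in a tube \cite{Wong} and for a transition between two supersolids \cite{Kirkby}.

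In this paper we show that the conditions (\ref{old}) do not ensure the validity of the Bogoliubov theory, and we derive the condition that replaces them. The compressibility probes the self-energy at zero momentum. At the roton momentum the relative correction is much larger, because three roton wave vectors can form an equilateral triangle. We calculate this correction, bound the diagrams of all higher orders, and obtain two-sided bounds on the decay exponent of the uniform state. All three are governed by one parameter. At $T=0$ the theory fails already at $\Delta/ng\sim(mg/\hbar^2)^{1/3}$, rather than at $(mg/\hbar^2)^{1/2}$.

We use the model of Ref.~\cite{BS}. Bosons move freely in an infinite plane, their dipoles $d$ are normal to it, and the interaction in momentum space is $V_k=g-2\pi d^2k$ with $mg/\hbar^2\ll1$. The Bogoliubov spectrum is $\varepsilon_k=(\hbar^2k/2m)[(k-k_r)^2+k_\Delta^2]^{1/2}$, where $k_r=4\pi mnd^2/\hbar^2$ and $k_r^2+k_\Delta^2=4mng/\hbar^2$. The roton energy is $\Delta=\hbar^2k_rk_\Delta/2m$. We measure momenta in units of $k_r$, and energies and temperature in units of $E_r=\hbar^2k_r^2/2m$, and introduce
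\begin{equation}
\delta=\frac{\Delta}{E_r}\simeq\frac{\Delta}{2ng},\quad
\gamma=\frac{k_r^2}{4n}\simeq\frac{mg}{\hbar^2},\quad
\ell=\ln\frac1\delta .
\end{equation}
Then $\varepsilon_k=k\sqrt{w_k}$ with $w_k=(k-1)^2+\delta^2$. All results below are the leading terms for $\delta\ll1$.

Writing the Bose field as $\sqrt{n(1+\phi)}\,e^{i\theta/2}$ and putting ${\bf u}=\nabla\theta$, one has the Euclidean action
\begin{align}\label{action}
{\cal S}=\frac1{16\gamma}\int d\tau\,d^2r\Big[&2i\phi\dot\theta+(1+\phi)u^2\nonumber\\
&+\phi\,\hat w\,\phi-\frac{\phi(\nabla\phi)^2}{1+\phi}\Big],
\end{align}
where $\hat w$ multiplies Fourier components by $w_k$. The particle number is fixed, so $\phi$ has no $k=0$ component. As usual in the density-phase description \cite{Popov}, we omit vortices and keep momenta $k<\Lambda$, with a fixed $\Lambda>2$. Faster modes are not soft, and their effect is regarded as included in the parameters. Our statements refer to this theory, and the leading terms do not depend on $\Lambda$.

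The quadratic part of (\ref{action}) is the Bogoliubov theory. With $Q=({\bf k},\omega)$, the propagator of $\phi$ is $8\gamma G$, where
\begin{equation}\label{G}
G(Q)=\frac{1}{\omega^2/k^2+w_k},\qquad
G(k,\tau)=\frac{k^2}{2\varepsilon_k}e^{-\varepsilon_k|\tau|}.
\end{equation}
In each mode the amplitude of ${\bf u}$ is $\sqrt{w_k}$ times that of $\phi$. We write $\int_Q=\int d\omega\,d^2k/(2\pi)^3$, denote the $p$-fold convolution of $G$ by $G_p(Q)$, and put $F=\int_QG$.

We begin with $T=0$ and calculate the one-loop self-energy, defined by $G^{-1}\to G^{-1}-\Sigma$, for $|k-1|$ and $|\omega|$ of order $\delta$. The term $-\frac12\phi(\nabla\phi)^2$ in $8\gamma{\cal S}$ gives the symmetrized vertex $(k_1^2+k_2^2+k_3^2)/2$, which equals $3/2$ on the roton ring. The bubble with two such vertices is therefore $\Sigma=\frac12\,8\gamma\,(3/2)^2G_2=9\gamma G_2$. We take the moduli $k_1,k_2$ of the two internal momenta as integration variables. Counting both mirror images of the momentum triangle, we have
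\begin{equation}\label{jac}
\int d^2k_1=2\int\frac{dk_1\,dk_2}{\sin\alpha},
\end{equation}
where $\alpha$ is the angle between ${\bf k}_1$ and ${\bf k}_2$. The singular part comes from $k_1\simeq k_2\simeq1$, where $\sin\alpha=\sqrt3/2$. For a line with frequency $\nu$ the integral $\int G\,dk_1/2\pi$ equals $1/(2\sqrt{\nu^2+\delta^2})$, and hence
\begin{equation}\label{Sigma}
\Sigma(\omega)=3\sqrt3\,\gamma\int\frac{d\nu/2\pi}{\sqrt{(\nu^2+\delta^2)[(\omega-\nu)^2+\delta^2]}} .
\end{equation}
This is of order $\gamma/\delta$. The vertex $\phi u^2$ is smaller by $\delta^2$ for rotons, and the quartic vertices give loops with only one propagator. These terms, like the momenta far from $k_1=k_2=1$, contribute only $\gamma$ times powers of $\ell$.

At $\omega=0$ the integral in (\ref{Sigma}) is $1/2\delta$. The static density response at the roton momentum is thus the Bogoliubov one multiplied by $1+\lambda+\dots$, where
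\begin{equation}\label{lambda0}
\lambda=\frac{\Sigma(0)}{\delta^2}=\frac{3\sqrt3}{2}\frac{\gamma}{\delta^3}
\simeq\frac{3\sqrt3}{2}\frac{mg}{\hbar^2}\Big(\frac{2ng}{\Delta}\Big)^3 .
\end{equation}
The condition $\lambda\ll1$ is therefore necessary. It is violated in the whole interval $\gamma^{1/2}\ll\delta\ll\gamma^{1/3}$, in which the criterion (\ref{old}) is satisfied.

The correction cannot be removed by redefining $\Delta$, since it varies with frequency on the scale $\Delta$. In the time domain the convolution in (\ref{Sigma}) is $K_0^2(\delta|\tau|)/\pi^2$, with $K_0$ the modified Bessel function. Continuation to a real energy $\varepsilon<2\delta$ gives $\Sigma=(2/\pi)\lambda\delta^2\,{\bf K}(\varepsilon/2\delta)$, where ${\bf K}$ is the complete elliptic integral as a function of the modulus. To first order the roton energy becomes $\Delta(1-0.537\lambda)$. The pole also loses a fraction $0.086\lambda$ of the $f$-sum rule to the two-roton continuum.

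We now prove that no diagram of higher order imposes a stronger condition. In the estimates, $X\lesssim Y$ means $X\le cY$, where $c$ depends only on $\Lambda$ and on the number of loops. In the momentum-time representation every contraction of $\phi$ and ${\bf u}$ has modulus $\lesssim\gamma G(k,\tau)$, and every vertex is a bounded polynomial in the momenta. Consider a one-particle irreducible self-energy diagram with $L$ loops, with any external fields and any $\omega$. Since $G(k,\tau)>0$, its modulus is $\lesssim\gamma^L$ times the same graph with all lines equal to $G$, all vertices equal to 1, and $\omega=0$. It suffices to bound such graphs.

We need three estimates:
\begin{gather}
F\lesssim\ell,\qquad G_2(Q)\lesssim\delta^{-2}\ \text{ for all } Q,\nonumber\\
G_2(Q)\lesssim\delta^{-1}\ \text{ for } |k-1|\le1/2 .\label{est}
\end{gather}
The first follows by integrating $G(k,\tau=0)$. For the other two we may put $\omega=0$, where $G_2$ is largest. We use $G({\bf k}_1,\nu)\le\Lambda^2/[\Omega^2+(k_1-1)^2]$, with $\Omega^2=\nu^2+\delta^2$. By the Schwarz inequality the momentum integral in $G_2$ is at most $\int d^2k_1G^2\lesssim\Omega^{-3}\le\Omega^{-2}/\delta$. If $|k-1|\le1/2$, this integral is $\lesssim\Omega^{-2}$. Indeed, when both $|k_{1,2}-1|\le1/5$ the triangle is nondegenerate, $\sin\alpha$ in (\ref{jac}) is bounded below, and each radial integral is $\lesssim1/\Omega$. Otherwise one propagator is $\lesssim(\Omega^2+1/25)^{-1}\lesssim1/\Omega$, and the other integrates to $\lesssim1/\Omega$. The relation $\int d\nu/(2\pi\Omega^2)=1/2\delta$ then gives (\ref{est}). It also follows that $G_p\le F^{p-2}\sup G_2\lesssim\ell^{p-2}\delta^{-2}$ for $p\ge2$, while $G_1=G\le\delta^{-2}$.

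Split each line into two factors $G^{1/2}$ and attach them to its ends. A vertex with $j$ legs, of which $p\ge1$ are called incoming and $q=j-p\ge1$ outgoing, is then an operator from square integrable functions of $p$ variables $Q$ to those of $q$ variables. It conserves the total $Q$. At fixed total $Q$ it has rank one and norm $[G_p(Q)G_q(Q)]^{1/2}$. Since $L=\sum(j-2)/2$, with the sum over vertices, we include a factor $\gamma^{(j-2)/2}$ in each vertex. Its norm $R_{pq}$ is then given by $R_{pq}^2=\gamma^{j-2}\sup_QG_pG_q$, and (\ref{est}) yields
\begin{align}
R_{12}^2&\lesssim\gamma\max(\delta^{-2}\delta^{-1},\,\delta^{-2})\lesssim\lambda,\label{R3}\\
R_{pq}^2&\lesssim\gamma^{j-2}\ell^{j-3}\delta^{-4}\lesssim\lambda^{j-2}\delta^2\ell,\quad j\ge4 .\label{R4}
\end{align}
The two entries in (\ref{R3}) refer to $|k-1|\le1/2$ and to the remaining momenta, where $G\lesssim1$. In all cases $R_{pq}\lesssim\lambda^{(j-2)/2}$.

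Join the two external legs of the diagram into one line. Suppose first that no part of the resulting graph hangs on a single vertex, so that the graph is 2-connected. A theorem of Lempel, Even, and Cederbaum \cite{LEC} states that the vertices of a 2-connected graph can be ordered from one end of any chosen line to its other end, so that each of the other vertices has both an earlier and a later neighbor. We choose the external line and direct all internal lines from earlier to later vertices. Every vertex now has $p,q\ge1$. The quantity $G^{1/2}\Sigma G^{1/2}$ is the ordered product of the vertex operators, each acting as the identity on lines that pass it by. Hence
\begin{equation}\label{prod}
G\Sigma\le\prod R_{pq}\lesssim\lambda^L .
\end{equation}
A similar device is used for graphs of matrices in Ref.~\cite{Mingo}.

A part hanging on a single vertex receives no net $Q$ and is just a numerical factor. Take such a part with $L'$ loops, on which nothing else hangs. If it is one closed line, its value is $\gamma F$. Otherwise, single out a line from the attachment vertex to a neighbor. Let these two vertices have $p+1$ and $q+1$ legs within the part, so that $p\ge1$ and $q\ge2$, and order the vertices from the first of them to the second. At fixed $Q$ on this line, the two end vertices are vectors of norms $G_p^{1/2}(Q)$ and $G_q^{1/2}(Q)$. Together with their powers of $\gamma$ they give at most $R_{pq}$. The other vertices give their norms, and the integral over the selected line gives $\gamma F$. In both cases the part is $\lesssim\gamma F\lambda^{L'-1}\lesssim\lambda^{L'}\delta^3\ell$. If its removal leaves a vertex with only two legs, we delete this vertex together with one factor $G\le\delta^{-2}$. The total factor is still $\lesssim\lambda^{L'}\delta\ell$. Removing hanging parts one at a time, we obtain (\ref{prod}) for every diagram.

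For an external momentum with $|k-1|>1/2$, the bound $G\le\delta^{-2}$ on the external legs is replaced by $G\lesssim1$. The first and last vertices then have squared norms $\lesssim\gamma^{j-2}\ell^{j-3}\delta^{-2}\lesssim\lambda^{j-2}\delta$. If both external legs enter the same vertex, the diagram consists of hanging parts and is smaller still. We arrive at
\begin{align}\label{allorders}
|\Sigma^{(L)}(k,\omega)|&\lesssim\lambda^Lw_k&&\text{for all }k,\nonumber\\
|\Sigma^{(L)}(k,\omega)|&\lesssim\lambda^L\delta&&\text{for }|k-1|>1/2 .
\end{align}
The coefficients of $|\phi|^2$ and $u^2$ in the quadratic action are $w_k$ and 1. Thus, for $\lambda\ll1$ the corrections to the equilibrium density and phase correlation functions are small in every order. The second line of (\ref{allorders}) explains the result of Ref.~\cite{BS}: long-wave quantities carry an extra small factor $\delta$, and the first parameter in (\ref{old}) equals $0.12\lambda\delta$.

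Equation (\ref{allorders}) holds order by order. It does not imply convergence, which is not expected for a metastable state. We therefore turn to the decay of this state. In the standard semiclassical theory \cite{decay} the rate per unit area is proportional to $e^{-B}$, where $B$ is the action of the lowest saddle point leading out of the metastable minimum. That is, $B$ is the smallest possible maximum of ${\cal S}$ along a continuous family of configurations $\phi({\bf r},\tau)$ joining $\phi=0$ to a configuration of negative action, with the phase taken at its stationary value.

Define the norm $\|\phi\|^2=\int_Q|\phi(Q)|^2/G(Q)$. We will only need $\|\phi\|^2\lesssim\delta^3$. For such fields the Schwarz inequality gives $\max\phi^2\le F\|\phi\|^2\lesssim\delta^3\ell$. The stationary phase is $\theta=i\chi$, where $\chi$ maximizes $\int[2\dot\phi\chi-(1+\phi)(\nabla\chi)^2]$. The maximum lies between the two values $(1\pm\max|\phi|)^{-1}\int_Q\omega^2|\phi|^2/k^2$. The part of the last term in (\ref{action}) beyond the cubic order is $\int\phi^2(\nabla\phi)^2/(1+\phi)\lesssim\|\phi\|^4\sup G_2\lesssim\delta\|\phi\|^2$. Therefore,
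\begin{equation}
8\gamma{\cal S}=\tfrac12\|\phi\|^2[1+o(1)]-\tfrac12\int d\tau\,d^2r\,\phi(\nabla\phi)^2 .
\end{equation}
Let $W$ be the supremum of $2\int\phi(\nabla\phi)^2/\|\phi\|^3$. On the sphere $\|\phi\|=z$ the lowest value of $8\gamma{\cal S}$ is $z^2/2-Wz^3/4$, which peaks at $z=4/(3W)$. Every family reaching negative action must cross the sphere of this radius, and the ray through a nearly optimal $\phi$ approaches the bound. Hence
\begin{equation}\label{BW}
B=\frac1{27\gamma W^2}.
\end{equation}
Equation (\ref{R3}) gives $W^2\lesssim\delta^{-3}$, and the trial functions below show that $W^2$ is of this order. This justifies the restriction on $\|\phi\|$.

We next show that a single triangular modulation maximizes the cubic term. A leg with $|k-1|>\delta^{3/4}$ has $GG_2\lesssim\delta^{-5/2}\ll\delta^{-3}$, so such modes can be dropped. In the remaining shell $2\int\phi(\nabla\phi)^2$ can be replaced by $\int\phi^3$, and three momenta adding up to zero make angles of $120^\circ+O(\delta^{3/4})$. Cut the shell into equal arcs of angular size $\simeq\delta^{2/3}$, an integer fraction of $60^\circ$, and call six arcs related by $60^\circ$ rotations a star. By averaging over the position of the cuts, we can place them so that margins of width $O(\delta^{3/4})$ around them hold a fraction $O(\delta^{1/12})$ of $\|\phi\|^2$. Dropping the margins changes the cubic term by $o(\delta^{-3/2})\|\phi\|^3$ and decouples different stars. Both $\|\phi\|^2$ and $\int\phi^3$ are now sums over stars. Since $\sum\|\phi_{\rm star}\|^3\le\|\phi\|^3$, the supremum is reached with one star.

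For one star, $\phi=\sum_{i=1}^3\psi_ie^{i{\bf e}_i\cdot{\bf r}}+{\rm c.c.}$, where the unit vectors ${\bf e}_i$ add up to zero, and $\int\phi^3=12\,{\rm Re}\int\psi_1\psi_2\psi_3$. Within an arc $k-1={\bf e}_i\cdot({\bf k}-{\bf e}_i)+O(\delta^{4/3})$, and the error is small compared to $\delta$. Rescale ${\bf r}$ and $\tau$ by $1/\delta$, and let $s_i$ and $x_i$ be the coordinates along and across ${\bf e}_i$. Then $\|\phi\|^2=(2/\delta)\sum_i\|\psi_i\|_i^2$, where
\begin{equation}
\|\psi\|_i^2=\int d\tau\,d^2r\left(|\dot\psi|^2+|\partial_{s_i}\psi|^2+|\psi|^2\right).
\end{equation}
Conversely, any smooth localized envelopes are admissible as $\delta\to0$. The optimum has three equal norms, so that $W^2=2J^2/(3\delta^3)$ and
\begin{equation}\label{BJ}
B=\frac{\delta^3}{18\gamma J^2},\qquad
J=\sup\frac{\left|\int d\tau\,d^2r\,\psi_1\psi_2\psi_3\right|}{\|\psi_1\|_1\|\psi_2\|_2\|\psi_3\|_3}.
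\end{equation}
At $T=0$ the constant $J$ is a pure number, and $\lambda B=1/(4\sqrt3J^2)$.

To bound $J$ from above we use two known results. The sharp Young (Brascamp-Lieb) inequality \cite{BL} for three directions at $120^\circ$ and functions $A_i\ge0$ reads
\begin{equation}\label{young}
\int d^2r\prod_iA_i^{2/3}(x_i)\le\prod_i\Big(\int A_i\,dx\Big)^{2/3}.
\end{equation}
The inequalities of Sz.-Nagy \cite{Nagy} on a line are
\begin{align}
\textstyle\int|f|^6&\textstyle\le(4/\pi^2)\left(\int|f|^2\right)^2\int|f'|^2,\label{nagy6}\\
\textstyle\int|f|^4&\textstyle\le3^{-1/2}\left(\int|f|^2\right)^{3/2}\left(\int|f'|^2\right)^{1/2}.\label{nagy4}
\end{align}
At fixed $\tau$ put $A_i(x_i)=(\int|\psi_i|^6ds_i)^{1/3}$ and $P_i=|\psi_i|^6/A_i^2$. Then $|\psi_i|=P_i^{1/6}A_i^{1/3}$ and $\int P_i\,d^2r=\int A_i\,dx$. The H\"older inequality with exponents $6,6,6,2$, followed by (\ref{young}), gives the first step in
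\begin{equation}\label{space}
\int\! d^2r\prod_i|\psi_i|\le\prod_i\Big(\int\! A_i\,dx\Big)^{1/2}\!\le\prod_i\Big(\frac2\pi\rho_i^2\sigma_i\Big)^{1/3}.
\end{equation}
Here $\rho_i^2=\int|\psi_i|^2d^2r$ and $\sigma_i^2=\int|\partial_{s_i}\psi_i|^2d^2r$. The second step uses (\ref{nagy6}) along $s_i$ and the H\"older inequality in $x_i$.

Normalize each $\|\psi_i\|_i$ to 1. Dropping the index, put $X=\int(\dot\rho^2+\rho^2)d\tau$ and $Y=\int\sigma^2d\tau$. Since $\dot\rho^2\le\int|\dot\psi|^2d^2r$, we have $X+Y\le1$, and hence $X^2Y\le4/27$. Let $D$ be a constant such that $\int\rho^4d\tau\le DX^2$. Then $(\int\rho^2\sigma\,d\tau)^2\le DX^2Y$, and integrating (\ref{space}) over $\tau$ with the H\"older inequality yields
\begin{equation}\label{Jup}
J^2\le\frac{16D}{27\pi^2}.
\end{equation}
Equation (\ref{nagy4}) gives $D=3/16$, so that $J^2\le1/(9\pi^2)$.

For a lower bound on $J$ we take
\begin{equation}\label{trial}
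\psi_i=f(\tau)\exp[-a(s_i^2+3x_i^2)/2].
\end{equation}
As $\sum s_i^2=\sum x_i^2=3r^2/2$, the Gaussian integrals give
\begin{equation}\label{Jlow}
J^2\ge\frac{a}{\sqrt3\,\pi}\,\frac{\left(\int f^3d\tau\right)^2}{\left[\int\big(\dot f^2+(1+a/2)f^2\big)d\tau\right]^3}.
\end{equation}
For $f=1/\cosh^2\kappa\tau$ the right-hand side is $(4\sqrt3/25\pi)\,a\kappa\,(1+a/2+4\kappa^2/5)^{-3}$. It equals $\sqrt5/(75\pi)$ at $a=4/3$ and $\kappa^2=5/12$. Thus, at $T=0$,
\begin{equation}\label{B0}
12.82\simeq\frac{3\sqrt3\,\pi^2}{4}\le\lambda B\le\frac{5\sqrt{15}\,\pi}{4}\simeq15.21 .
\end{equation}
The nucleus has a size $\sim1/k_\Delta$ and a small amplitude $\phi\sim\delta^2$, so $B$ does not depend on whether the gas later collapses or becomes a supersolid. For $\lambda\ll1$ the decay is exponentially slow. For $\lambda\gg1$ the exponent tends to zero, even if the criterion (\ref{old}) is well satisfied.

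The dysprosium example of Ref.~\cite{BS} has $mg/\hbar^2\simeq0.16$ and $ng\simeq5$ nK, and (\ref{old}) allows $\Delta$ down to about 2 nK. At this roton energy we find $\lambda\approx50$ and $B\approx0.3$. These numbers are only indicative, since $\delta=0.2$ is not very small. Having $\lambda<1$ at this $\delta$ requires $mg/\hbar^2$ below about $3\times10^{-3}$.

We now turn to finite temperatures, staying well below the Kosterlitz-Thouless transition. Frequency integrals become Matsubara sums. In $G(k,\tau)$ the exponential is replaced by $(1+N)e^{-\varepsilon_k|\tau|}+Ne^{\varepsilon_k|\tau|}$, with $N(\varepsilon)$ the Bose function, and $G$ still bounds all contractions. The temperature enters $\Sigma(0)$ and the estimates (\ref{est}) only through
\begin{gather}
T\sum_\nu\frac1{\nu^2+\delta^2}=\frac{\eta}{2\delta},\qquad\eta=\coth\frac{\delta}{2T},\\
F=\int\!\frac{d^2k}{(2\pi)^2}\frac{k^2}{2\varepsilon_k}\coth\frac{\varepsilon_k}{2T}\lesssim\ell+\frac T\delta\lesssim\eta\ell ,
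\end{gather}
where we used $\coth y\le1+1/y$. The bound on $G_p$ gains a factor $\eta^{p-1}$, which amounts to replacing $\gamma$ by $\gamma\eta$. Therefore the relation $\Sigma(0)=\lambda\delta^2$ and the bounds (\ref{allorders}) hold uniformly in $T$, with $\lambda$ multiplied by $\eta$. In ordinary units the criterion is
\begin{equation}\label{lambdaT}
\lambda=\frac{3\sqrt3}{2}\,\frac{mg}{\hbar^2}\Big(\frac{2ng}{\Delta}\Big)^3\coth\frac{\Delta}{2T}\ll1 .
\end{equation}
For $T\gg\Delta$ it requires $\delta\gg(\gamma T)^{1/4}$, whereas (\ref{old}) asks only for $\delta\gg(\gamma T)^{1/3}$.

At such temperatures $\lambda$ can be read off the roton line. A roton at the minimum can merge with a thermal roton into a third one. Continuing the Matsubara form of (\ref{Sigma}) to the real energy $\delta$, we find the full width
\begin{equation}
\Gamma=\frac{{\rm Im}\,\Sigma}{\delta}=\frac{6\sqrt3\,\gamma}{\pi\delta}\int_\delta^\infty\!\frac{[N(\varepsilon)-N(\varepsilon+\delta)]\,d\varepsilon}{\sqrt{(\varepsilon^2-\delta^2)\,\varepsilon\,(\varepsilon+2\delta)}} .
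\end{equation}
This is the small-gap limit of the Landau damping studied in Ref.~\cite{Natu}. For $T\gg\Delta$ the substitution $\varepsilon(\varepsilon+\delta)=2\delta^2/\sin^2y$ gives the relative width $(2\lambda/\pi)\int_0^{\pi/2}\sin^2y\,(8+\sin^2y)^{-1/2}dy\simeq0.169\lambda$.

The derivation of (\ref{BJ}) also carries over, now with $\|\phi\|^2\lesssim\delta^3/\eta$ and with the rescaled time running over a circle of length $b=\Delta/T$. Hence $\lambda B=\eta/(4\sqrt3J^2)$. The Schwarz inequality for the Fourier series of $\rho$ gives $\max\rho^2\le\eta X/2$, so we may take $D=\eta/2$ in (\ref{Jup}). In (\ref{Jlow}) we make two choices. A constant $f$ with $a=1$ gives $J^2\ge8/(27\sqrt3\,\pi b)$. Alternatively, we replace the zero-temperature function $f$ by $[\sum_lf^2(\tau+lb)]^{1/2}$, with the sum over integers $l$. This preserves $\int f^2$, does not increase $\int\dot f^2$, and does not decrease $\int f^3$, so that $J^2\ge\sqrt5/(75\pi)$ remains true. Altogether,
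\begin{equation}\label{BT}
\frac{9\sqrt3\,\pi^2}{32}\le\lambda B\le\min\Big\{\frac{5\sqrt{15}\,\pi}{4},\frac{27\pi\Delta}{32\,T}\Big\}\coth\frac{\Delta}{2T}.
\end{equation}
The upper bound is largest at $\Delta/T\simeq5.74$, and thus $4.80\le\lambda B\le15.31$ at all temperatures. For $T\gg\Delta$ the upper bound tends to $27\pi/16\simeq5.30$. The decay is then activated, $B=U/T$, and in ordinary units
\begin{equation}
U=c_U\,\frac{\hbar^2}{mg}\,\frac{\Delta^4}{(2ng)^3},\qquad0.92\le c_U\le1.03 .
\end{equation}
The power of $\Delta$ is that of the classical spinodal theory \cite{KL,Barros}.

These results limit the thermal effects predicted in Ref.~\cite{BS}. For $T\gg\Delta$ the roton contribution to the normal fraction found there is $2\gamma T/\delta\simeq0.38\lambda\delta^3$, and the relative correction to the compressibility is $\gamma T/\delta^3\simeq0.19\lambda\delta$. Both expressions apply for $\lambda\ll1$, but they are then parametrically small. The first would reach unity only at $B\sim\delta^3$ and the second at $B\sim\delta$, where no barrier protects the uniform gas.

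The specific form of $V_k$ is not essential, because all vertices in (\ref{action}) come from the kinetic energy. Take any isotropic interaction for which $w_k\simeq\delta^2+v^2(k-1)^2$ near the ring, with a fixed $v$, and $w_k$ is bounded away from zero elsewhere. Each radial integral in (\ref{jac}) gains a factor $1/v$, and lengths in (\ref{BJ}) are multiplied by $v$. Thus $\lambda=3\sqrt3\,\gamma\eta/(2v^2\delta^3)$ with $\gamma=k_r^2/4n$, and (\ref{allorders}), (\ref{B0}), and (\ref{BT}) are unchanged. A three-body energy density $g_3n^3/6$ \cite{Lu} contributes to $w_k$ and multiplies the three-roton vertex by $1-4g_3n^2/3E_r$. Unless this factor is close to zero, the same results hold with $\lambda$ multiplied by its square.

In conclusion, the small parameter of a 2D Bose gas with a ring of soft rotons is set by three-roton processes and is given by Eq.~(\ref{lambdaT}). Its smallness is necessary already at one loop and is sufficient in every order of the loop expansion. It also makes the uniform state exponentially long-lived. The earlier conditions (\ref{old}) admit a parametrically wide range of roton energies in which the expansion fails and the barrier against decay is negligible. The exact value of $J$, the prefactor of the decay rate, and the dynamics at $\lambda\gtrsim1$ remain to be found.

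\end{document}
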